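\documentclass[oneside,a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\kdim}{\operatorname{kdim}}

\begin{document}

\title{A counting proof of isomorphism rigidity for commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A35, 37A15}
\keywords{Rigidity, algebraic actions, entropy, second differences}

\begin{abstract}
We give a short proof of Bhattacharya's theorem that measurable equivariant
maps between zero-entropy algebraic $\Z^d$-actions are affine when the lower
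rank subactions have completely positive entropy. No classification of
invariant measures is needed: the second differences of a non-affine map
produce more orbit segments than a zero-entropy action can have. The argument
uses only the hypothesis on subactions for the domain, and only zero entropy
for the target.
\end{abstract}

\maketitle

\section{Introduction}

A single ergodic automorphism of a compact abelian group is a Bernoulli shift
in disguise \cite{L}, so its measurable structure says little about the group.
Several commuting automorphisms behave differently: when their joint action
has zero entropy, the measurable structure often determines the algebraic one.
The purpose of this paper is to explain this by a counting argument.

We first fix the terminology. All compact groups are abelian and metrizable,
and carry their Haar probability measure. An \emph{algebraic $\Z^d$-action}
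$(X,\alpha)$ is a homomorphism $n\mapsto\alpha^n$ from $\Z^d$ to the group of
continuous automorphisms of a compact group $X$. Its \emph{lower rank
subactions} are its restrictions $\alpha^\Lambda$ to subgroups $\Lambda$ of
rank less than $d$. An action has \emph{completely positive entropy} if it has
positive entropy with respect to every non-trivial finite partition. A
measurable map $f$ from $(X,\alpha)$ to $(Y,\beta)$ is \emph{equivariant} if
$f\circ\alpha^n=\beta^n\circ f$ a.e.\ for each $n$. It is \emph{affine} if it
agrees a.e.\ with a translate of a continuous homomorphism. A \emph{measurable
conjugacy} is an equivariant isomorphism of measure spaces, and an
\emph{algebraic conjugacy} is an equivariant isomorphism of compact groups.

\begin{theorem}\label{main}
Let $(X,\alpha)$ and $(Y,\beta)$ be algebraic $\Z^d$-actions with $d>1$.
Suppose that the lower rank subactions of $\alpha$ have completely positive
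entropy and that $\beta$ has zero entropy. Then all measurable equivariant
maps $f\colon X\to Y$ are affine. Consequently, measurable and algebraic
conjugacy of $\alpha$ and $\beta$ are equivalent.
\end{theorem}

Bhattacharya \cite{B} proved this with both hypotheses imposed on both
actions. His theorem followed results for zero-dimensional groups
\cite{KS,BS,E}, for tori and solenoids \cite{KKS,EL1}, and for a family of
$\Z^3$-actions on infinite-dimensional groups \cite{EW}. Mixing and zero
entropy alone do not suffice \cite{B1,BS}.

The proof in \cite{B} is the only one in this generality that we know. It
studies the differences $f(x+h)-f(x)$ for $h$ in contracted subgroups, using
the Bieri--Groves theory of valuations \cite{BG}, Misiurewicz's semicontinuity
theorem \cite{M} and the product formula for Pinsker algebras \cite{GTW}. This
leaves a factor built from tori. That factor is treated with mixing of all
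orders \cite{SW} and the measure classification of Einsiedler and
Lindenstrauss \cite{EL1,EL2}.

We use none of these results. Apart from textbook material, we quote only the
fact that a zero-entropy mixing action cannot be defined by a single
polynomial (Lemma~\ref{lsw}). It implies that there are at most
$\exp(CL^{d-1})$ distinguishable orbit segments in a ball of radius $L$ in
$\Z^d$. If $f$ is not affine, its second differences give exponentially many
segments that are distinguishable along one hyperplane and almost trivial
along the parallel hyperplanes on one side of it. Adding shifted copies of
these segments, one for each hyperplane, violates the upper bound.

Several ideas are borrowed. Differencing along a direction contracted by a
valuation comes from \cite{B}, and has a precursor in \cite{BS}. Our last step
iterates the addition of separated sets used in \cite[\S3]{B}. Rings attached
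to half-spaces go back to \cite{BSt}. Lemma~\ref{upper} quantifies the relation
between entropy rank and Krull dimension found in \cite{ELMW}.
Lemma~\ref{lower} is akin to the uniform mixing theorem of \cite{RW}; we prove
it by random sampling in the manner of Croot and Sisask \cite{CS}, and by the
Riesz product argument behind Chang's lemma \cite{Ch}.

\section{Background}

Let $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, with elements $r=\sum_n r_nu^n$.
Characters take values in the unit circle $\mathbb{S}\subset\C$, but the dual
group $M$ of $X$ is written additively. It is a countable $R_d$-module under
$u^na=a\circ\alpha^n$. For $G\in L^2(X)$ and a measure $\nu$ on $X$ we put
$\widehat G(a)=\int G\,\overline a$ and $\widehat\nu(a)=\int a\,d\nu$.

Let $|n|$ be the $\ell^1$-norm on $\Z^d$ and let $Q_L=\{n:|n|\le L\}$. We
regard $\Omega=\mathbb{S}^{\Z^d}$ as a group under pointwise multiplication. A
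function $G\colon X\to\mathbb{S}$ and a point $x\in X$ define the element
$G[x]=(G(\alpha^nx))_n$ of $\Omega$. For a finite non-empty set
$S\subset\Z^d$ and $y,y'\in\Omega$ we set
$$
\rho_S(y,y')=\frac1{|S|}\sum_{n\in S}|y_n-y'_n|,\qquad
\langle y,y'\rangle_S=\frac1{|S|}\sum_{n\in S}\re\bigl(y_n\overline{y'_n}\bigr).
$$
The pseudometric $\rho_S$ is invariant under multiplication.

For a prime ideal $\p\subset R_d$, the dual of $R_d/\p$ is the shift-invariant
group
$$
Z_\p=\Bigl\{y\in\Omega:\ \prod_n y_n^{r_n}=1\text{ for all }r\in\p\Bigr\}.
$$
Let $\K(\p)$ be the fraction field of $R_d/\p$. The Krull dimension
$\kdim(R_d/\p)$ is the transcendence degree of $\K(\p)$ in positive
characteristic, and is one more than that in characteristic zero. If $\p$ is
not principal then it has height at least two, so $\kdim(R_d/\p)\le d-1$.

The next statement follows from the Mahler measure formula for entropy
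\cite{LSW}; see also \cite[\S\S18--19]{S}.

\begin{lemma}\label{lsw}
Let $\q\subset R_d$ be a prime ideal containing no $u^n-1$ with $n\ne0$. If
the shift action on $Z_\q$ has zero entropy, then $\q$ is not principal.
\end{lemma}

We also use two standard properties of entropy. For an algebraic action, Haar
entropy equals topological entropy, so it cannot increase on passing to a
closed invariant subgroup or to a quotient \cite[\S13]{S}. Next, if $\xi$ is a
finite partition and $S$ is a finite subset of a coset of $\Lambda$, then
\begin{equation}\label{past}
H\Bigl(\bigvee_{n\in S}\alpha^{-n}\xi\Bigr)\ge |S|\,h(\alpha^\Lambda,\xi).
\end{equation}
This is the chain rule, since $h(\alpha^\Lambda,\xi)$ is the conditional
entropy of $\xi$ given its lexicographic past \cite{C}.

From now on $\alpha$ satisfies the hypothesis of Theorem~\ref{main}. In
particular $\alpha^n$ is ergodic for $n\ne0$, so $u^n-1$ kills no non-zero
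element of $M$. As $R_d$ is Noetherian, every non-zero element of an
$R_d$-module has a multiple whose annihilator is prime. For $0\ne a\in M$ we
choose such a prime and call it $\p_a$. Then $\p_a\supset\ann(a)$, and the map
$n\mapsto u^n\in\K(\p_a)$ is injective.

\section{Counting orbit segments}

This section contains an upper bound, to be used for $Y$, and a lower bound,
to be used for $X$.

\begin{lemma}\label{upper}
Let $\p\subset R_d$ be prime, let $k=\kdim(R_d/\p)$ and let $\epsilon>0$.
There is a constant $C$ with the following property. If $L\ge1$, and any two
distinct elements of $W\subset Z_\p$ differ by at least $\epsilon$ at some
site of $Q_L$, then $\log|W|\le CL^k$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_r$ be a transcendence basis of $\K=\K(\p)$, and let $P$ be
the subring it generates. Let $e_1=1,e_2,\dots,e_m$ be a basis of $\K$ over
the fraction field of $P$. Choose $0\ne D\in P$ such that multiplication by
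each $Du_i^{\pm1}$ has a matrix with entries in $P$.

For $n\in Q_L$, the element $D^Lu^n$ is a product of $L$ factors taken from
$D$ and the $Du_i^{\pm1}$. Its coordinates are therefore polynomials of degree
$O(L)$, with integer coefficients of total size $e^{O(L)}$. Hence there are
$O(L^r)$ elements $g=D^{-L}t_1^{i_1}\cdots t_r^{i_r}e_j$ of $\K$ such that
each $u^n$, $n\in Q_L$, is an integer combination of them with coefficients of
total size $e^{O(L)}$.

Extend each $y\in W$ from $R_d/\p$ to a character of the additive group of
$\K$. In characteristic $p$, the values on the elements $g$ are $p$-th roots
of unity and they determine $y$ on $Q_L$, so $\log|W|=O(L^r)$. In
characteristic zero, it suffices to know these values to within
$\epsilon e^{-O(L)}$ in order to distinguish the elements of $W$, so
$\log|W|=O(L^{r+1})$.
\end{proof}

The lower bound says that a small set of patterns cannot correlate with most
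orbits of a character along a hyperplane.

\begin{lemma}\label{lower}
Let $0\ne a\in M$, let $0<\theta<1$, and let $\Lambda\subset\Z^d$ have rank
$d-1$. There is $\eta>0$ with the following property. If $S$ is a finite
subset of a coset of $\Lambda$, and a finite set $W\subset\Omega$ satisfies
$$
\int_X\max_{y\in W}\,\langle y,a[s]\rangle_S\,ds\ge\theta,
$$
then $\log|W|\ge\eta|S|$. When $d=2$, one $\eta$ serves for all $\Lambda$.
\end{lemma}

\begin{proof}
Choose a maximizer $y(s)\in W$ measurably, and put
$c_n=\int y_n(s)\overline{a(\alpha^ns)}\,ds$. The set
$S'=\{n\in S:|c_n|\ge\theta/2\}$ has at least $\theta|S|/2$ elements. Let
$t,s_1,\dots,s_k$ be independent Haar-random points of $X$, and for $n\in S'$
put
$$
\zeta_n=\frac1{kc_n}\sum_{j=1}^k y_n(s_j+t)\,\overline{a(\alpha^ns_j)}.
$$
Given $t$, this has mean $a(\alpha^nt)$ and variance at most $4/(k\theta^2)$.

Fix $\tau\in(0,1)$ such that $\{\re a=\tau\}$ is a null set. Let $\xi$ be the
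indicator of $\{\re a>\tau\}$, viewed also as a partition. It is non-trivial,
so $h_0=h(\alpha^\Lambda,\xi)>0$. We guess $\xi(\alpha^nt)$ by testing whether
$\re\zeta_n>\tau$. By Chebyshev's inequality, the probability of error tends
to $0$ as $k\to\infty$, uniformly in $n$, $S$ and $W$. Fix $k$ so large that
the indicator of each error has entropy at most $h_0/2$. Given
$s_1,\dots,s_k$, the vector of guesses takes at most $|W|^k$ values. Hence
\eqref{past} gives
$$
h_0|S'|\le H\bigl((\xi(\alpha^nt))_{n\in S'}\bigm| s_1,\dots,s_k\bigr)
\le k\log|W|+h_0|S'|/2,
$$
and we can take $\eta=h_0\theta/(4k)$.

Now let $d=2$ and $\Lambda=\Z m$. Call $m$ \emph{exceptional} if there is a
non-trivial relation $\sum_j\epsilon_ju^{jm}a=0$ with
$\epsilon_j\in\{0,\pm1\}$. In that case $u^m\in\K(\p_a)$ is a root of a monic
polynomial with coefficients $0,\pm1$. The algebraic elements of the finitely
generated field $\K(\p_a)$ form a finite field or a number field. In a number
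field such a root is an algebraic integer whose conjugates all have modulus
less than $2$. In both cases there are only finitely many such roots, hence
finitely many exceptional $m$, and these are covered by the first part.

If $m$ is not exceptional, then for each $y\in W$ the positive function
$$
P_y(s)=\prod_{n\in S}\Bigl(1+\tfrac\theta2\re\bigl(y_n\overline{a(\alpha^ns)}\bigr)\Bigr)
$$
has integral $1$, as one sees by expanding the product. By Jensen's inequality
and the bound $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
$$
\log|W|=\log\int\sum_{y\in W}P_y\ge\int\max_{y\in W}\log P_y
\ge\Bigl(\frac{\theta^2}2-\frac{\theta^2}4\Bigr)|S|.\qedhere
$$
\end{proof}

\section{Half-spaces and rigidity}

We need a random point of $X$ whose orbit is small on one side of a
hyperplane, but not on the other.

\begin{lemma}\label{half}
Let $0\ne b\in M$. There is a non-zero homomorphism
$\chi\colon\Z^d\to\mathbb{R}$, whose kernel has rank $d-1$ if $d\ge3$, with
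the following property. For every finite set $A\subset M$ there is a
probability measure $\nu$ on $X$ such that, for all $\delta>0$ and $a\in A$,
\begin{align*}
\widehat\nu(u^na)&\to1\quad\text{as $|n|\to\infty$ with }\chi(n)\le-\delta|n|,\\
\widehat\nu(u^nb)&\to0\quad\text{as $|n|\to\infty$ with }\chi(n)\ge\delta|n|.
\end{align*}
\end{lemma}

\begin{proof}
Put $\p=\p_b$ and $\K=\K(\p)$. Suppose first that $\K$ has a valuation
$v\colon\K^\times\to\Z$ with $v(u_i)\ne0$ for some $i$. Let
$\chi(n)=-v(u^n)$; its kernel has rank $d-1$. The subring $R_-\subset R_d$
spanned by the $u^n$ with $\chi(n)\le0$ is finitely generated, hence
Noetherian, and $v\ge0$ on its image in $\K$. Let $M_-$ be the $R_-$-module
generated by $A$. Let $\nu$ be Haar measure on the annihilator of $M_-$ in
$X$, so that $\widehat\nu$ is the indicator of $M_-$. The first assertion is
clear. The $R_-$-module $M_-\cap R_db$ has finitely many generators $r_jb$.
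Since $\ann(b)\subset\p$, the relation $u^nb\in M_-$ forces
$v(u^n)\ge\min_jv(r_j)$. This gives the second assertion.

Suppose now that there is no such valuation. Then each $u_i$ is algebraic over
the prime field. Otherwise we could complete $u_i$ to a transcendence basis
and extend the $u_i$-adic valuation to the finite extension $\K$. As $\K$ is
infinite, it is a number field. The element $u_1$ is a unit at every finite
place and is not a root of unity. By Kronecker's theorem, some embedding
$\K\to\C$ sends $(u_1,\dots,u_d)$ to a point $z$ with $|z_1|\ne1$. Let
$\chi(n)=\log|z^n|$.

In this case $d=2$. Indeed, take $a\in M$ with annihilator $\p$, so that
$a[s]\in Z_\p$ for all $s$. Let $W\subset Z_\p$ be a maximal set as in
Lemma~\ref{upper} with $\epsilon=1/2$; then $\log|W|=O(L)$. By maximality,
Lemma~\ref{lower} applies with $\theta=1/2$ and
$S=Q_L\cap(\Z^{d-1}\times\{0\})$. Thus $L^{d-1}=O(L)$.

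To construct $\nu$, let $M_1\subset M$ be the $R_d$-submodule generated by $A$
and $b$. Let $V=\C\otimes_\Z M_1$, and let $\m$ be the maximal ideal of
$\C\otimes_\Z R_d$ at $z$. Since $\C$ is flat over $\Z$, the annihilator of
$1\otimes b$ is generated by $\ann(b)$, and so lies in $\m$. By Krull's
intersection theorem \cite[Theorem 10.17]{AM}, $1\otimes b\notin\m^kV$ for
some $k$. Let $\phi\colon M_1\to V/\m^kV$ be the natural map, and give this
finite-dimensional space a Euclidean norm. The operators $u_i/z_i$ on it are
unipotent and commute. Therefore
$$
\log\|\phi(u^na)\|=\chi(n)+O(\log(2+|n|))
$$
for each $a\in M_1$ with $\phi(a)\ne0$, and in particular for $a=b$. The
function equal to $\exp(-\|\phi(a)\|^2)$ on $M_1$ and to $0$ elsewhere is
positive definite on $M$. By Bochner's theorem it is the transform of a
probability measure $\nu$, which has both required properties.
\end{proof}

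\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be the dual module of $Y$. Let $N_0$ be the set of $c\in N$ for which
$c\circ f$ is affine, that is, a.e.\ a constant multiple of a character. By
equivariance $N_0$ is a submodule. If $N_0=N$, then the constant and the
character depend homomorphically on $c$, and $f$ is affine by duality. We
assume that $N_0\ne N$ and derive a contradiction.

\medskip\noindent
\emph{Step 1: a prime ideal.}
Choose $c\in N$ whose class in $N/N_0$ has a prime annihilator $\q$, and put
$F=c\circ f$. Then $F$ is not affine, while
\begin{equation}\label{rel}
\prod_n(F\circ\alpha^n)^{r_n}\quad\text{is affine for every }r\in\q.
\end{equation}
There are distinct $a_1,a_2\in M$ with
$\kappa=|\widehat F(a_1)\widehat F(a_2)|^2>0$. Put $b=a_1-a_2$, and let $\chi$
be given by Lemma~\ref{half}.

Suppose that $u^n-1\in\q$ with $n\ne0$. By \eqref{rel}, $u^n$ maps the finite
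set $\{a:|\widehat F(a)|^2\ge\kappa\}$ onto a translate of itself, and so
preserves its difference set. That set contains $b$, which has an infinite
orbit under $u^n$. So $\q$ contains no such element. Moreover $R_d/\q$ embeds
in $N/N_0$, so $Z_\q$ is a quotient of a closed invariant subgroup of $Y$ and
has zero entropy. By Lemma~\ref{lsw}, $\kdim(R_d/\q)\le d-1$.

\medskip\noindent
\emph{Step 2: second differences.}
For $h\in X$ let $F_h(x)=F(x+h)\overline{F(x)}$. Then
$\widehat{F_h}(0)=\sum_a|\widehat F(a)|^2a(h)$, and Parseval's identity gives
\begin{align*}
\sum_{a\ne0}|\widehat{F_h}(a)|^2=1-|\widehat{F_h}(0)|^2
&=\frac12\sum_{a,a'}|\widehat F(a)\widehat F(a')|^2\,|a(h)-a'(h)|^2\\
&\ge\kappa\,|b(h)-1|^2.
\end{align*}
The family $\{F_h:h\in X\}$ is compact in $L^2(X)$. Hence there is a finite
set $\Gamma\subset M\setminus\{0\}$ such that
$\sum_{a\in\Gamma}|\widehat{F_h}(a)|^2\ge\kappa|b(h)-1|^2-\kappa/2$ for all
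$h$.

Given a probability measure $\nu$ on $X$, let $x,s,h$ be independent, with $x$
and $s$ Haar distributed and $h$ distributed according to $\nu$. Define
$$
y=F[x+h+s]\;\overline{F[x+h]}\;\overline{F[x+s]}\;F[x]\in\Omega.
$$
Each of the four arguments is Haar distributed, and second differences of
affine functions are trivial. So \eqref{rel} shows that $y\in Z_\q$ almost
surely. We have
$y_n=F_{\alpha^nh}(\alpha^nx+\alpha^ns)\overline{F_{\alpha^nh}(\alpha^nx)}$.
Integrating first in $s$ and then in $x$, we obtain
\begin{equation}\label{large}
\sum_{a\in\Gamma}\E\bigl(y_n\overline{a(\alpha^ns)}\bigr)
=\sum_{a\in\Gamma}\E\,|\widehat{F_{\alpha^nh}}(a)|^2
\ge\kappa\Bigl(\frac32-2\re\widehat\nu(u^nb)\Bigr).
\end{equation}
The same expression for $y_n$ gives
\begin{equation}\label{small}
\bigl(\E|y_n-1|\bigr)^2\le4\,\E\|F_{\alpha^nh}-1\|_2^2
=8\sum_a|\widehat F(a)|^2\bigl(1-\re\widehat\nu(u^na)\bigr).
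\end{equation}

We now fix the constants. Let $\theta=\kappa/(4|\Gamma|)$, and let $C$ be
given by Lemma~\ref{upper} for $\q$ and $\epsilon=\theta/2$. Let $\eta>0$
satisfy Lemma~\ref{lower} for $\theta$ and all $a\in\Gamma$, with
$\Lambda=\ker\chi$ if $d\ge3$, and with every $\Lambda$ of rank one if $d=2$.
After rescaling $\chi$, choose $e\in\Z^d$ with $|e|=1$ and $\chi(e)=1$.

\medskip\noindent
\emph{Step 3: many patterns on one layer.}
Let $T$ be any positive integer. If $d\ge3$, let $m_1,\dots,m_{d-1}$ be a
basis of $\ker\chi$, chosen independently of $T$. If $d=2$, choose by the
pigeonhole principle a non-zero $m_1\in\Z^2$ with $|\chi(m_1)|\le1/(2T)$. Put
$\mu=\sum_i|m_i|$ and $J=T\mu$. For a large integer $\ell$, define the layers
$$
S_j=\Bigl\{(1-2j)\ell e+\sum_ik_im_i:\ k_i\in\Z,\ 0\le k_i<T\ell\Bigr\},
\qquad0\le j<J.
$$
Each has $(T\ell)^{d-1}$ elements and lies in $Q_{3J\ell}$. We have
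$\chi\ge\ell/2$ on $S_0$, and $\chi\le-\ell/2$ on the other layers. Thus as
$\ell\to\infty$ the layers go to infinity inside the two cones of
Lemma~\ref{half}, with $\delta=1/(6J)$.

Choose a finite set $A\subset M$ with $\sum_{a\notin A}|\widehat F(a)|^2$
sufficiently small in terms of $\theta$ and $J$. Take $\nu$ from
Lemma~\ref{half}, and then take $\ell$ sufficiently large. By \eqref{large}
and \eqref{small},
$$
\sum_{a\in\Gamma}\E\langle y,a[s]\rangle_{S_0}\ge\kappa,\qquad
\E\,\rho_{S_j}(y,1)\le\frac{\theta^2}{4J^2}\quad(1\le j<J).
$$
In particular $\E\langle y,a[s]\rangle_{S_0}\ge4\theta$ for some
$a\in\Gamma$. By Markov's inequality, $y$ lies with probability at least
$1-\theta$ in
$$
Z^*=\{w\in Z_\q:\ \rho_{S_j}(w,1)\le\theta/(4J)\text{ for }1\le j<J\}.
$$
Let $W$ be a maximal subset of $Z^*$ whose elements have mutual
$\rho_{S_0}$-distance at least $\theta$; it is finite by compactness. The
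expected $\rho_{S_0}$-distance from $y$ to $W$ is at most $\theta+2\theta$.
Therefore $\E\max_{w\in W}\langle w,a[s]\rangle_{S_0}\ge\theta$, and
Lemma~\ref{lower} yields
\begin{equation}\label{many}
\log|W|\ge\eta\,(T\ell)^{d-1}.
\end{equation}

\medskip\noindent
\emph{Step 4: stacking the layers.}
Define the shift $\sigma$ by $(\sigma w)_n=w_{n+2\ell e}$. For $i\le j$, the
pattern of $\sigma^iw$ on $S_j$ is the pattern of $w$ on $S_{j-i}$. To each
$J$-tuple of elements of $W$ we assign the product
$$
w^{(0)}\cdot\sigma w^{(1)}\cdots\sigma^{J-1}w^{(J-1)}\in Z_\q.
$$
Take two different tuples, let $j$ be the largest index at which they differ,
and compare the two products on $S_j$. The factors with $i>j$ agree. The two
factors with $i=j$ are at distance at least $\theta$. Each factor with $i<j$
is within $\theta/(4J)$ of $1$. So the products are at $\rho_{S_j}$-distance
at least $\theta/2$, and they differ by at least $\theta/2$ at some site of
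$Q_{3J\ell}$. Lemma~\ref{upper} and \eqref{many} now give
$$
J\eta\,(T\ell)^{d-1}\le J\log|W|\le C(3J\ell)^{d-1}.
$$
Since $J=T\mu$, this says that $\eta T\le3^{d-1}C\mu^{d-2}$. The right side
does not depend on $T$, because $\mu$ is fixed when $d\ge3$ and the exponent
vanishes when $d=2$. As $T$ was arbitrary, we have a contradiction. Hence $f$
is affine.

\medskip
Finally, let $f$ be a measurable conjugacy. Both hypotheses then hold for both
actions, so $f$ and $f^{-1}$ agree a.e.\ with continuous affine maps. Haar
measure has full support, so these maps are mutually inverse and equivariant
everywhere. The homomorphism part of $f$ is thus an algebraic conjugacy.
Conversely, an algebraic conjugacy preserves Haar measure.
\end{proof}

For two commuting automorphisms the hypothesis on the domain takes a simpler
form.

\begin{cor}
Every measurable equivariant map from a mixing algebraic $\Z^2$-action to a
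zero-entropy algebraic $\Z^2$-action is affine.
\end{cor}

\begin{proof}
Each non-zero element of $\Z^2$ acts on the domain as an ergodic automorphism.
Such an automorphism is Bernoulli \cite{L}, and so has completely positive
entropy. Theorem~\ref{main} therefore applies.
\end{proof}

\end{document}
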